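\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\hh}{\mathbf h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fq}{\mathfrak q}

\title[Higher obstructions and multiplicities]
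{Higher obstructions to deforming space curves and the multiplicities of non-reduced components of the Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the nilpotent structure of the Hilbert scheme along its non-reduced components whose general curve $C$ has degree $d>9$ and lies on a smooth cubic surface. Let $n_i$ be the number of lines on the cubic meeting $C$ in $i$ points. The multiplicity of the component is $12^{n_1}2^{n_2}$ exactly when an explicit cohomology group vanishes, and we then give equations for the complete local ring. This happens whenever $d\ge70$ and every conic on the cubic meets $C$ at least ten times. If the least such number is nine and $d\ge 70$, the multiplicity is $13^{n_1}2^{n_2}$. In the whole range of the Kleppe--Ellia conjecture it lies between $12^{n_1}2^{n_2}$ and $21^{n_1}2^{n_2}$, and both constants are optimal.
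\end{abstract}

\maketitle

\section{Introduction}

The first known non-reduced component of a Hilbert scheme, found by Mumford \cite{Mumford}, parametrizes curves of degree $14$ and genus $24$ on smooth cubic surfaces. It belongs to an infinite list of candidates studied by Kleppe \cite{Kleppe87}. Write $H^S_{d,g}$ for the Hilbert scheme of smooth connected curves of degree $d$ and genus $g$ in $\PP^3$. Let $W=W_{(a;b_1,\dots,b_6)}\subset H^S_{d,g}$ be the closure of the family of curves of class $a\mathbf l-\sum b_i\mathbf e_i$ on smooth cubics, where $b_1\ge\dots\ge b_6$ and $a\ge b_1+b_2+b_3$. For $d>9$ these are the maximal families of curves on smooth cubics, and $\dim W=d+g+18$. Such a family can be a non-reduced component only if its general member $C$ satisfies
\begin{equation}\label{hyp}
d>9,\quad g\ge3d-18,\quad H^1(\mathcal I_C(1))=0,\quad H^1(\mathcal I_C(3))\ne0
\end{equation}
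(see Remark \ref{rem:history}). Nasu proved that it is one if $h^1(\mathcal I_C(3))=1$ \cite{Nasu06}, and more generally if $C$ is quadratically normal \cite{Nasu19}. We study a finer problem.

\begin{ques}
What is the local ring of $H^S_{d,g}$ at the generic point of $W$? In particular, what is its length $m(W)$?
\end{ques}

The length is finite exactly when $W$ is an irreducible component, and is then its multiplicity. The answer is governed by the lines on the cubic $S\supset C$. Let $n_i$ be the number of lines $E\subset S$ with $C\cdot E=i$, and let $F_i$ be their sum. Under \eqref{hyp} we have $h^1(\mathcal I_C(3))=3n_1+n_2$. Let $\hh$ be the hyperplane class, let $L$ be the moving part of $|C-4\hh|$, and put
$$\delta=h^1(S,L-3F_1-F_2).$$
This number is easily computed from $(a;b_1,\dots,b_6)$. We call $W$ \emph{exceptional} if $H^1(S,L-2F_1-F_2)\neq0$. All but finitely many exceptional families have $a-b_1=8$ (Lemma \ref{lem:exceptional}). Finally we define algebras of length $12$ and $2$ by
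$$
R_1=\frac{k[\alpha,\beta,\gamma]}
{(\beta\gamma-\alpha^3,\ \gamma^2-\alpha\beta^2,\ \beta^3-6\alpha^2\gamma)+(\alpha,\beta,\gamma)^4},
\qquad R_2=\frac{k[\alpha]}{(\alpha^2)}.
$$

\begin{thm}[Main Theorem]\label{thm:main}
Suppose that a general member $C$ of $W$ satisfies \eqref{hyp}.
\begin{enumerate}
\item If $\delta=0$, then
$$\widehat{\OO}_{H^S_{d,g},[C]}\cong k[[x_1,\dots,x_{d+g+18}]]\otimes R_1^{\otimes n_1}\otimes R_2^{\otimes n_2},$$
and $m(W)=12^{n_1}2^{n_2}$. We have $\delta=0$ if $n_1=0$, and also if $a-b_1\ge10$ and $d\ge70$.
\item If $a-b_1=9$ and $d\ge70$, then $m(W)=13^{n_1}2^{n_2}$.
\item If $g=3d-18$ and $W$ is not exceptional, then $m(W)=18^{n_1}2^{n_2}$.
\item In all cases
$$12^{n_1}2^{n_2}\le m(W)\le21^{n_1}2^{n_2}.$$
The lower bound is attained if and only if $\delta=0$. The upper bound is attained by $W_{(14;6,4,4,4,4,1)}\subset H^S_{19,39}$.
\end{enumerate}
\end{thm}

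Condition \eqref{hyp} forces $a-b_1\ge8$. Thus the theorem gives $m(W)$ for all but finitely many $W$ outside the series $a-b_1=8$, $n_1>0$. For that series and for the finitely many others we do not determine the exact value in general.

Curtin \cite{Curtin} and Nasu \cite{Nasu06,Nasu19} computed the primary obstruction, that is, the quadratic terms of the equations of $H^S_{d,g}$. As the equations of $R_1$ show, this cannot suffice when $n_1>0$. Mukai and Nasu \cite{MN} interpreted the extra first order deformations of $C$ as deformations of $S$ with a pole along a line. Primary obstructions for such open surfaces are studied further in \cite{Nasu17,Nasu26}. We carry their idea to all orders. Near a line, a deformation with poles is a Laurent series, and Lagrange inversion turns its obstructions into residues. This gives Proposition \ref{prop:core}, from which we read off the multiplicities in \S4. The exceptional families, treated in \S5, involve an obstruction of the fifth order.

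The finiteness of $m(W)$ implies a conjecture of Kleppe and Ellia. We discuss the earlier work on it in Remark \ref{rem:history}.

\section*{Notation and Conventions}

The ground field $k$ is algebraically closed of characteristic $0$, and \eqref{hyp} is assumed throughout. We put $F=F_1+F_2$ and $M=\OO_S(3\hh-C)$. Normal sheaves in $\PP^3$ are written $\NN_C$, $\NN_S$. The symbol $(*Z)$ allows poles of any order along $Z$, and $[t^j]$ denotes the coefficient of $t^j$. Deformations over a complete local ring are compatible systems of deformations over its Artinian quotients. The initial form of a power series is its part of lowest degree.

\section{Preliminaries}

\subsection{}
We use the following facts about a divisor $D$ on $S$ (see \cite[\S2.2]{Nasu06} and \cite[\S2.1]{Nasu19}).
\begin{itemize}
\item[(S1)] If $D$ is nef, it is base point free and has no higher cohomology. If moreover $D^2=0$, it is a multiple of a conic class. If $D^2>0$, then $H^1(-D)=0$ and $|D|$ contains an irreducible curve, so $D^2\ge\hh\cdot D-2$.
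\item[(S2)] If $D$ is effective, the lines $E$ with $D\cdot E<0$ are disjoint, the fixed part of $|D|$ is the sum of the $-(D\cdot E)E$, and the moving part is nef. Hence $h^1(D)=\sum\binom{-D\cdot E}2$, summed over these lines.
\end{itemize}
The numbers $h^i(D)$ depend only on the multidegree of $D$. The list of the $27$ conic classes $q$ shows that $\min_q C\cdot q=a-b_1$.

\begin{lem}\label{lem:basic}
We have $C-4\hh=L+3F_1+2F_2+F_3$, where the lines are disjoint and orthogonal to the nef divisor $L$. The sheaf $M'=M(2F_1+F_2)$ has $H^0=H^1=0$, and $H^0(M(*F))=0$. Moreover
$$h^1(M)=3n_1+n_2,\qquad h^0(L)=g-3d+18+3n_1+n_2.$$
\end{lem}
\begin{proof}
We have $H^0(M)=0$, $H^1(M)\cong H^1(\mathcal I_C(3))\ne0$ and $\chi(M)=g-3d+18\ge0$. Hence $H^0(C-4\hh)=H^2(M)^\vee\neq0$. A line $E$ disjoint from $C$ would give $h^0(\OO_C(1))\ge h^0(\hh+E)=5$. So (S2) gives the decomposition. The sum of $\hh$ and any disjoint lines is nef and big, and $M'=\OO_S(-L-\hh-F_1-F_2-F_3)$. This gives the vanishing for $M'$. All $M'(nF)$ have negative degree against $\hh+F$, so they have no sections. The formulas follow from $M'/M\cong\OO_{2F_1+F_2}$.
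\end{proof}

Suppose that $F$ lies in fibres of a conic pencil $\pi:S\to\PP^1$. Then $\pi_*M'=0$, and $R^1\pi_*M'$ is torsion free because it has no sections. Therefore
\begin{equation}\label{torsion}
\text{the torsion subsheaf of $R^1\pi_*M$ is $\pi_*\OO_{2F_1+F_2}$.}
\end{equation}

Put $L_j=L-jF_1-F_2$ for $j=2,3$. Then $H^2(L_j)=0$, and $H^1(L_j)$ is the cokernel of $H^0(L)\to H^0(L|_{jF_1+F_2})$.

\begin{lem}\label{lem:exceptional}
If $W$ is exceptional, then $n_1>0$ and one of the following holds.
\begin{itemize}
\item[(a)] $L=\lambda q$ for a conic class $q$, with $\lambda+1\ge3n_1+n_2$. The lines of $F$ lie in distinct fibres of $|q|$, and $C\cdot q=8$.
\item[(b)] $n_1\ge2$, $n_2=0$, and $L=2(E'+F_1)$ for a line $E'$ meeting every line of $F_1$.
\end{itemize}
\end{lem}
\begin{proof}
Since $\chi(L_2)=g-3d+18\ge0$ and $h^1(L_2)>0$, the class $L_2$ is effective. By (S2), some line $E'$ has $L_2\cdot E'\le-2$, and $L_2-2E'$ is effective. Clearly $E'\not\subset F$. Suppose that $E'$ meets $r_i$ lines of $F_i$, and put $r=r_1+r_2\ge1$. Let $D$ be the sum of $E'$ and these $r$ lines. It is nef and orthogonal to $F$, and $D^2=D\cdot E'=r-1$. Also $L\cdot D=L\cdot E'\le2r_1+r_2-2$. Hence
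$$0\le D\cdot(L_2-2E')\le-r_2,$$
so $r_2=0$ and equality holds. If $r=1$, then $D$ is a conic class with $L\cdot D=0$, which gives (a). If $r\ge2$, then $D$ is big and orthogonal to the sum of effective classes
$$L-2D=(L_2-2E')+F_2+2(F_1+E'-D).$$
As $(L-2D)^2=L\cdot(L-2D)\ge0$, the Hodge index theorem shows that this sum is zero. This gives (b).
\end{proof}

\begin{lem}\label{lem:delta}
If $n_1=0$, then $\delta=0$. Suppose that $d\ge70$. If $a-b_1\ge10$, then $\delta=0$. If $a-b_1=9$, then $\delta=n_1$, and there is a conic class $q$ with $L\cdot q=1$ and $F\cdot q=0$.
\end{lem}
\begin{proof}
The first assertion follows from Lemma \ref{lem:exceptional}. Let $d\ge70$ and $a-b_1\ge9$. Then $\hh\cdot L\ge d-30\ge40$. If $D$ is nef and big, then $3D-\hh$ is effective by Riemann--Roch and (S1), so $L\cdot D\ge14$. Hence at most one conic class $q$ has $L\cdot q\le1$. Such a $q$ is orthogonal to each line $E\subset F+F_3$, since otherwise $q+E$ would be nef and big. So $C\cdot q=8+L\cdot q$. It follows that $q$ exists exactly when $a-b_1=9$, and then $L\cdot q=1$. In particular $L$ is big. Thus $h^0(L)\ge\hh\cdot L>6n_1+n_2$, and $L_3$ is effective.

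Let $E'$ be a line with $L_3\cdot E'\le-2$, and define $r_i$, $r$, $D$ as above. A line meets at most five disjoint lines, so $L\cdot D\le3r_1+r_2-2\le13$. Hence $D$ is not big. So $r=r_1=1$ and $D=q$. Conversely, if $q$ exists, the $n_1$ lines $q-E$ with $E\subset F_1$ have intersection $-2$ with $L_3$. Now apply (S2).
\end{proof}

\subsection{}\label{ss:def}
In this subsection we set up deformations with poles. Let $C\subset S$ be any smooth curve of the given class. Write $\widehat\OO_{H^S_{d,g},[C]}=P/I$, where $(P,\fm)$ is a power series ring and $I\subset\fm^2$.

Let $Z\subset S$ be a union of lines. For an Artinian local $k$-algebra $A$, let $\Def_Z(A)$ be the set of pairs $(C_A,U_A)$, where $C_A$ deforms $C$ in $\PP^3$, and $U_A$ deforms $S\setminus Z$ in $\PP^3\setminus Z$ and contains $C_A\setminus Z$. Such pairs lift locally along small extensions: first lift the curve, and then lift the surface on an affine open set. The local liftings form a torsor under the fibre product $\TT_Z$ of $\NN_C$ and $\NN_S(*Z)$ over $\NN_S(*Z)|_C$. So $H^0(\TT_Z)$ is the tangent space, and $H^1(\TT_Z)$ is a complete obstruction space. We have
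$$0\to M(*Z)\to\TT_Z\to\NN_C\to0,\qquad\TT_Z/\TT_\emptyset\cong M(*Z)/M.$$
The sheaf $\TT_\emptyset$ is an extension of $\NN_S$ by $\NN_{C/S}$, so it has no higher cohomology. Hence
\begin{equation}\label{obs}
H^1(\TT_Z)\cong H^1(M(*Z)/M),\qquad H^1(\NN_C)\cong H^2(M)\cong H^0(L)^\vee.
\end{equation}
The natural map between these spaces is, up to sign, the coboundary map. The first space is a direct sum over the connected components of $Z$.

If $H^0(M(*Z))=0$, then $C_A$ determines $U_A$. As $\Def_Z$ commutes with fibre products, it is then pro-represented by a quotient $P/J_Z$ of $P/I$. For $Z=\emptyset$ we get the Hilbert-flag scheme of \cite{Kleppe87}. We write $\fu=J_\emptyset$ and $\Lambda=P/\fu$. The ring $\Lambda$ is regular of dimension $d+g+18$, and $\fu$ has height $h^1(M)$. If $Z\supset F$, then $H^1(M)\to H^1(M(*Z))$ factors through $H^1(M')=0$. So $H^0(\TT_Z)=H^0(\NN_C)$, that is, $J_Z\subset\fm^2$. We use the following standard principle.
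\begin{itemize}
\item[(P)] If $P/J$ pro-represents a functor and $J\subset\fm^2$, the universal object does not lift to $P/J'$ for any ideal $J'$ with $\fm J\subset J'\subsetneq J$.
\end{itemize}

Let $(C_\Lambda,S_\Lambda)$ be the universal pair over $\Lambda$. The lines and line bundles on $S$ extend uniquely to $S_\Lambda$. Consider a square-zero extension of quotients of $P$ whose kernel $\mathfrak k$ is killed by $\fu$. The discussion above applies to it, with the sheaves taken on $S_\Lambda$ and tensored with $\mathfrak k$. For $Z=F$, the groups in \eqref{obs} do not change if $M$ is replaced by $M'$, and then the lower cohomology vanishes. So they commute with base change, and Serre duality holds over $\Lambda$. By (P) and Nakayama's lemma, the obstruction to lifting the universal curve to $P/\fu I$ is a $\Lambda$-linear surjection
$$o:H^0(S_\Lambda,L)\longrightarrow I/\fu I.$$

Let $K$ be the fraction field of $\Lambda$, and write $P=\Lambda[[u]]$, where $u$ is a minimal set of generators of $\fu$. Since $\Spec\Lambda$ is a formal branch of $W$ and formal fibres are regular,
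$$m(W)=\dim_KK[[u]]/IK[[u]].$$

\subsection{}
In $k[\alpha,\beta,\gamma]$ put $\fn=(\alpha,\beta,\gamma)$,
$$f_0=\beta\gamma-\alpha^3,\qquad f_1=\gamma^2-\alpha\beta^2,\qquad f_2=\beta^3-6\alpha^2\gamma,$$
and $\fj=(f)+\fn^4$, where $(f)=(f_0,f_1,f_2)$. We use two gradings. The \emph{weights} of $\alpha,\beta,\gamma$ are $2,2,3$, and their \emph{degrees} are $4,5,7$. The $f_i$ are homogeneous of degrees $12,14,15$. Let $\fd_m$ be the ideal spanned by the monomials of degree at least $m$.

\begin{lem}\label{lem:algebra}
We have $\fj=(f)+\fd_{16}$ and $\fn\fj=\fn(f)+\fd_{19}$. A basis of $\fj/\fn\fj$ is $f_0,f_1,f_2,\alpha^4,\alpha^3\beta,\alpha^2\beta^2$. The ideals $(f)$, $(f,\alpha^4,\alpha^3\beta)$, $\fj$ have colengths $18,13,12$, and $(f,\alpha^4)\supset\fd_{19}$.
\end{lem}
\begin{proof}
Since $\gamma f_0-\beta f_1-\alpha f_2=5\alpha^3\gamma$, the $f_i$ vanish together only at the origin. So $\mathcal B=k[\alpha,\beta,\gamma]/(f)$ has Hilbert series $(1+s^4+s^8)(1+s^5+s^{10})(1+s^7)$. Its part of degree less than $16$ has dimension $12$. It has dimension one in degrees $16,17,18,20,21,25$, and is zero in the other degrees above $15$. As $\mathcal B/\alpha\mathcal B=k[\beta,\gamma]/(\beta\gamma,\gamma^2,\beta^3)$, we have $\mathcal B_m=\alpha\mathcal B_{m-4}$ for $m>10$. Hence these six pieces are spanned by $\alpha^4$, $\alpha^3\beta$, $\alpha^2\beta^2$, $\alpha^5$, $\alpha^4\beta$, $\alpha^5\beta$. All assertions follow.
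\end{proof}

\section{Higher obstructions along a line}

On a line $E\subset S$ the pencil $|\hh-E|$ cuts out an involution. Points exchanged by it are \emph{conjugate}, and its two fixed points are \emph{parabolic}.

\begin{defn}
The curve $C$ is \emph{good} if it meets $F$ transversally in non-parabolic points, its two points on each $E\subset F_2$ are not conjugate, and at each point of $C\cap F_1$ it meets the tangent plane of $S$ with multiplicity exactly two.
\end{defn}

The last condition excludes one tangent direction (see \S\ref{ss:compute}). The class $C-2F=L+4\hh+F_1+F_3$ is nef, so $H^0(\OO_S(C))\to H^0(\OO_{2F}(C))$ is onto. By Bertini's theorem, we can prescribe the points and the tangent directions of a smooth $C$ along $F$. In particular a general $C$ is good.

On $E\subset F_1$ let $t$ be a coordinate in which the involution is $t\mapsto-t$ and $C\cap E=\{t=1\}$. If a section $\eta$ of $L$ vanishes to order at least $j$ along $E$, its leading coefficient is a section of $\OO_E(j)$. We write it as a polynomial $\bar\eta=\eta_0+\dots+\eta_jt^j$. This section is occupied by the proof of the following result.

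\begin{prop}[Core Proposition]\label{prop:core}
Let $C$ be good. The coordinates $u$ can be chosen to consist of a triple $(\alpha,\beta,\gamma)$ for each $E\subset F_1$ and one variable $\alpha$ for each $E\subset F_2$, with the following properties. Let $J\subset P$ be generated by the corresponding copies of $\fj$ and of $(\alpha^2)$. Then $I\subset J$, and the map $\bar o$ to $J/\fu J$ induced by $o$ factors as
$$H^0(S_\Lambda,L)\longrightarrow H^0(L|_{3F_1+F_2})\overset{\sim}{\longrightarrow}J/\fu J,$$
where the isomorphism is a direct sum over the lines. If $\eta$ vanishes to order at least $j$ along $E\subset F_1$, the $E$-component of $\bar o(\eta)$ is, up to a unit,
\begin{equation}\label{table}
\begin{array}{ll}
\eta_0f_0\mod(f_1,f_2)+\fn^4&(j=0),\\[2pt]
(\eta_1-\eta_0)f_1+\eta_0f_2\mod\fn^4&(j=1),\\[2pt]
\bar\eta(-1)\alpha^4+(4\eta_0-2\eta_1)\alpha^3\beta+6\eta_0\alpha^2\beta^2\quad&(j=2).
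\end{array}
\end{equation}
\end{prop}

\subsection{}\label{ss:local}
In this subsection we describe deformations near a line $E\subset F$. Put $b=C\cdot E$. Choose coordinates $(x:y:z:w)$ in which $E=\{x=y=0\}$ and the equation of $S$ is $xw^2-yz^2$ modulo $(x,y)^2$. If $b=1$, we arrange that $C\cap E=(0:0:1:1)$. We work in the chart $w=1$ and put $t=1/z$. Then $x'=tx$, $y'=ty$ and $t$ are coordinates on the chart $z=1$.

The punctured formal neighbourhood of $E$ in $S$ consists of two maps to $\PP^3$, from $\Spec k[z]((y))$ and from $\Spec k[t]((x'))$. A \emph{local solution} over $A$ consists of the following data:
\begin{itemize}
\item deformations of these two maps, up to reparametrization, which agree over $k[t^{\pm1}]((y))$;
\item deformations of the formal branches of $C$ at $C\cap E$ which, once punctured, lie on the deformed surface.
\end{itemize}
An element of $\Def_F(A)$ induces a local solution.

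Projection to the $(y,z)$-plane is \'etale on the first chart. So the first deformed map can be written uniquely as
$$X:=t^2x=y+\sum_{n\in\mathbb Z}v_ny^{1-n},\qquad v_n\in t^2A[t^{-1}].$$
Here $v_n=0$ for $n\gg0$, and $v_n$ is nilpotent for $n\ge0$. The second deformed map is given by the inverse series $y=X-\sum T_nX^{1-n}$. Integration by parts gives Lagrange's formula, together with its variation under a first order change $\dot X$:
\begin{equation}\label{lagrange}
T_n=\frac{\Res X^{n-1}dy}{n-1}\quad(n\ge2),\qquad\dot T_n=\Res X^{n-2}\dot X\,dy\quad(n\in\mathbb Z).
\end{equation}
Write each deformed branch as $z=\zeta(y)=\sum_{j\ge0}\zeta_jy^j$. Since $y'=t^2x'-\sum t^{2-n}T_nx'^{\,1-n}$, these data form a local solution if and only if
\begin{itemize}
\item[(L1)] $T_n\in t^{n-2}A[t]$ for all $n$;
\item[(L2)] $X|_{t=1/\zeta(y)}\in A[[y]]$ for each branch.
\end{itemize}

Call the data \emph{normalized} if $[t^j]v_n=0$ for $n=0,1$ and $n-2\le j\le2$, and if moreover $\zeta_0=1$ when $b=1$. Every local solution can be normalized, order by order, by an infinitesimal projective transformation. Indeed, adding multiples of $z,w$ to $x,y$ changes $z^2v_1$ by any cubic in $z$. Linear changes of $(x,y)$ and of $(z,w)$ change $z^2v_0$ by any quartic. The scaling $(x,z)\mapsto(c^2x,cz)$ then moves $\zeta_0$.

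The \emph{polar variables} are $\alpha=[t^0]v_2$, $\beta=[t^1]v_2$, $\gamma=[t^1]v_3$ if $b=1$, and $\alpha$ alone if $b=2$. They have weights $2,2,3$. The \emph{parameters} are the $[t^j]v_n$ with $n<0$ and $n-2\le j\le2$, of weight $n$, and the $\zeta_j$ with $j>0$, of weight $-j$. If $b=2$, the two values $p_1,p_2$ of $\zeta_0$ are further parameters of weight $0$, and we invert $p_1p_2(p_1-p_2)$.

\begin{lem}\label{lem:universal}
Given parameters in $A$ and nilpotent polar variables, there is a unique normalized $X$ satisfying {\rm(L2)} and
\begin{equation}\label{partial}
[t^j]T_n=0\qquad\text{for }j\le\min(n-3,\,2-b).
\end{equation}
The coefficients of $v_n$ and $T_n$ are universal power series in the polar variables, with coefficients polynomial in the parameters. They are homogeneous of weight $n$.
\end{lem}
\begin{proof}
Give $v_m$ weight $m$. Then $T_n$ is a power series of weight $n$ in the $v_m$, with linear part $v_n$. For $n\ge2$, the coefficient of $y^{1-n}$ in (L2) has weight $n$ and linear part $v_n(1/\zeta_0)$. Thus, to first order, \eqref{partial} determines the corresponding coefficients of $v_n$, and (L2) determines the top $b$ coefficients of $v_n$ for $n\ge2$. The remaining coefficients are exactly the prescribed ones. So we can solve by induction on the total degree.

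A given monomial in the polar variables occurs in $v_n$ with only finitely many monomials in the parameters of negative weight. Hence the series can be evaluated in $A$. For uniqueness, use induction on the length of $A$ and consider the largest $n$ for which two solutions differ.
\end{proof}

Normalized local solutions are therefore defined by the vanishing of
$$e_{n,j}:=[t^j]T_n,\qquad3-b\le j\le n-3.$$

Let $b=2$, and put $\varphi=(1-p_1t)(1-p_2t)$. To lowest order in $\alpha$ we have $v_2=\alpha\varphi$ and $T_4=v_4+v_2^2$, so $v_4=-\alpha^2\varphi$. Together with the weights, this gives
\begin{equation}\label{b2}
e_{4,1}\equiv-(p_1+p_2)\alpha^2,\qquad e_{n,j}\equiv0\quad(n\ge5)\pmod{\alpha^3}.
\end{equation}
For good $C$ the factor $p_1+p_2$ is a unit. This recovers the obstruction found in \cite{Nasu06}.

\subsection{}\label{ss:compute}
In this subsection we compute the $e_{n,j}$ for $b=1$. There are seven parameters of weight $-1$, namely $\zeta_1$ and the coefficients of a quintic $\mu(z)$. For the undeformed surface, $x=z^2y+\mu(z)y^2+\cdots$. Put
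$$\kappa=\mu(1)+2\zeta_1.$$
The tangent plane at $C\cap E$ is $x=y$, and $x-y=\kappa y^2+\cdots$ on $C$. So $\kappa$ is a unit for good $C$. Rescaling $(x,y)$, we may assume $\kappa=-3$.

\begin{lem}\label{lem:equations}
Let $\kappa=-3$. After a change of polar variables by terms of higher weight, the following hold modulo $\fn\fj$:
\begin{gather*}
e_{5,2}\equiv3f_0\mod(f_1,f_2)+\fn^4;\\
e_{6,2}\equiv2f_1,\quad e_{6,3}\equiv2f_2-4f_1\mod\fn^4;\\
e_{7,2}\equiv-5\alpha^4,\quad e_{7,3}\equiv10\alpha^4+10\alpha^3\beta,\quad
e_{7,4}\equiv-10\alpha^4-30\alpha^3\beta-30\alpha^2\beta^2;
\end{gather*}
and $e_{n,j}\equiv0$ for $n\ge8$. In particular the $e_{n,j}$ generate $\fj$.
\end{lem}
\begin{proof}
Let $\theta=(\mu,\zeta_1)$. Write $e_{n,j}=e^0_{n,j}+e^1_{n,j}(\theta)+\cdots$, where $e^i_{n,j}$ has weight $n+i$ in the polar variables. Then $e^0$ is free of parameters and $e^1$ is linear in $\theta$.

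\emph{Step 1: the terms $e^0$.} Define $Y=y+\cdots$ by $y=Y-\alpha/Y$, and put
$$\Delta=Y^2+\alpha,\qquad N=\beta Y+\gamma,\qquad X_0=Y-\alpha t^2/Y.$$
Then $dy=\Delta Y^{-2}dY$, and the binomial theorem shows that
\begin{equation}\label{rule}
\Res X_0^mY^{-j}dY\in k[\alpha]\,t^{m-j+1}.
\end{equation}
We claim that the series of Lemma \ref{lem:universal} with zero parameters is
\begin{equation}\label{model}
X=X_0+t(1-t)N/\Delta.
\end{equation}
It has the right polar variables, it equals $y$ at $t=1$, and $T_n=0$ for $n\le1$. For $n\ge2$,
$$T_n=\frac1{n-1}\sum_i\binom{n-1}it^i(1-t)^i\Res X_0^{n-1-i}N^i\Delta^{1-i}\frac{dY}{Y^2}.$$
By \eqref{rule}, a term in which $N^i\Delta^{1-i}$ is a polynomial is divisible by $t^{n-2}$. This applies to $i\le1$, and the other terms are divisible by $t^2$. So \eqref{partial} holds, which proves the claim. The terms $i=2,3,4$ give, modulo $t^{n-2}$,
\begin{equation}\label{e0}
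\begin{aligned}
T_5&\equiv3\beta\gamma t^2,\qquad T_6\equiv2f_1t^2+(2\beta^3-4f_1)t^3,\\
T_7&\equiv\beta\gamma\bigl(-5\alpha t^2+10(\alpha+\beta)t^3-(25\alpha+30\beta)t^4\bigr).
\end{aligned}
\end{equation}
Put $J^0=(\beta\gamma,f_1,\beta^3)$. Modulo $J^0$ we have $N^2=\beta^2\Delta$ and $\beta^2N=0$, so every $N^i\Delta^{1-i}$ is a polynomial. Hence all $e^0_{n,j}$ lie in $J^0$, and \eqref{model} is a local solution over $R^0=k[[\alpha,\beta,\gamma]]/J^0$.

\emph{Step 2: the direction $\mu=1$, $\zeta_1=0$.} The variation $\dot X=t^2y^2$ preserves (L2) and \eqref{partial}. By \eqref{lagrange}, modulo $J^0$,
$$\dot T_n=\sum_{i\le2}\binom{n-2}it^{2+i}(1-t)^i\Res X_0^{n-2-i}N^i\Delta^{1-i}\Bigl(1-\frac{2\alpha}{Y^2}+\frac{\alpha^2}{Y^4}\Bigr)dY.$$
By \eqref{rule}, only the terms in $Y^{-4}$ survive modulo $t^{n-2}$. They give
\begin{equation}\label{e1}
\dot T_5\equiv\alpha^3t^2,\qquad\dot T_6\equiv4\alpha^2\gamma t^3,\qquad\dot T_7\equiv(10\alpha^2\beta^2-5\alpha^4)t^4.
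\end{equation}

\emph{Step 3: the directions with $\kappa=0$.} Call $\theta\in k^7$ \emph{trivial} if some derivation $\partial$ of $k[\alpha,\beta,\gamma]$ of weight one satisfies $e^1_{n,j}(\theta)+\partial e^0_{n,j}\in J^0$ for all $n,j$. The trivial directions form a subspace. We show that it contains the hyperplane $\kappa=0$.

Let $\varepsilon^2=0$, where $\varepsilon$ has weight $-1$. Suppose that a homogeneous local solution over $R^0[\varepsilon]$ extends \eqref{model} and has parameters $\varepsilon\theta$ modulo $\fn$. After normalization its parameters are $\varepsilon\theta$, by weights, and its polar variables are $(1+\varepsilon\partial)(\alpha,\beta,\gamma)$ for some $\partial$. So $\theta$ is trivial. We exhibit six such solutions, all with $\kappa=0$.

Four are obtained from \eqref{model} by adding $\varepsilon x$ or $\varepsilon y$ to $z$ or $w$. For these, $\mu$ is a non-zero multiple of $z$, $z^2$, $z^3$ or $z^4$.

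The fifth is $\dot X=t^2y(2Y+N/\Delta)$, $\zeta=1-\varepsilon y$, with $\mu=2$. It satisfies (L2) because $\partial x/\partial z=2Y+N/\Delta$ at $z=1$. Over $R^0$, the $i$-th term of $\dot T_n$ is a multiple of
$$t^{2+i}\Res X_0^{n-2-i}\bigl(2YN^i\Delta^{1-i}+N^{i+1}\Delta^{-i}\bigr)\,y\,Y^{-2}dY.$$
The bracket is a polynomial, and $yY^{-2}$ has a pole of order three. So (L1) follows from \eqref{rule}.

Finally, the symmetry $x\leftrightarrow y$, $z\leftrightarrow w$ takes \eqref{model} to a normalized solution with zero parameters and polar variables $(\alpha+\beta,-\beta,\gamma)$. This substitution is an automorphism of $R^0$. So the mirror image of the fifth solution gives a sixth, with $\mu=-2z^5$. The six directions are independent, as required.

\emph{Step 4: conclusion.} Decompose $\theta$ as a trivial direction plus $\kappa$ times the direction of Step 2. Choose $\partial$ linearly in the trivial part, and apply the substitution $1+\partial$. Then $e_{n,j}$ becomes $[t^j](T_n-3\dot T_n)$, with $T_n$ and $\dot T_n$ as in Steps 1 and 2. The error is a combination of elements of $J^0$ of weight $n+1$ and of monomials of weight at least $n+2$.

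The elements of $J^0$ of weight $8$ and the monomials of weight at least $9$ lie in $\fn f_1+\fd_{19}\subset\fn\fj$. The elements of $J^0$ of weight $7$ and the monomials of weight at least $8$ lie in $\fd_{16}$. So \eqref{e0} and \eqref{e1} give the assertions for $n\ge6$. Since $6\alpha^2\gamma=\beta^3-f_2$, they also give
$$e_{5,2}\equiv3f_0+c\beta^3\mod(f_1,f_2)+\fd_{16}$$
for some $c$. Take $\gamma+c\beta^2/3$ as a new variable. This changes a form of degree $m$ only within $\fd_{m+3}$. So it removes $c\beta^3$ and preserves the other congruences.
\end{proof}

\subsection{}\label{ss:global}
We now prove Proposition \ref{prop:core}. For each $E\subset F$, normalize the local solution induced by the universal object over $P/J_F$. Lift the coordinates on $\PP^3$, the parameters and the polar variables to $P$, keeping $\kappa=-3$. Then $e_{n,j}\in J_F$.

The polar variables lie in $\fu$, since $S_\Lambda$ has no poles. A tangent vector on which they all vanish has no poles by Lemma \ref{lem:universal}, so it is tangent to $\Spec\Lambda$. As there are $3n_1+n_2$ polar variables, they generate $\fu$ minimally. We take them as $u$, after the changes of Lemma \ref{lem:equations}. By that lemma and \eqref{b2}, the $e_{n,j}$ generate $J$.

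Consider the obstruction to lifting the universal object to $P/\fu J_F$. The sheaf $M(*E)/M$ is unchanged by completion along $E$. So by \eqref{obs} the $E$-component can be computed from liftings on formal charts. On the chart $z\neq\infty$, which contains $C\cap E$, use the series $X$ of Lemma \ref{lem:universal}. On the chart $z\ne0$ with $C\cap E$ removed, use its inverse with the terms $e_{n,j}t^j$ deleted. Up to sign, the obstruction is the class of the normal field
\begin{equation}\label{cocycle}
\sum_{n,j}e_{n,j}\,t^jX^{1-n}\,\partial/\partial y.
\end{equation}
Hence the universal object lifts to $P/(J+\fm J_F)$. By (P) and Nakayama's lemma, $J_F=J$. In particular $I\subset J$.

By functoriality of obstructions, $\bar o(\eta)$ is the sum over $E$ of the Serre pairings of \eqref{cocycle} with $\eta$. Here $\eta$ is regarded as a section of $\omega_S\otimes M^{-1}=\OO_S(L+3F_1+2F_2+F_3)$. If it has order at least $j$ along $E$ as a section of $L$, it now has order at least $j+4-b$. So the terms of \eqref{cocycle} with $n<j+6-b$ contribute nothing. The terms with $n=j+6-b$ contribute through the Serre pairing on $E$. The others contribute $\Lambda$-linear combinations of their coefficients.

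For $b=2$, the $E$-component is therefore a unit times $\eta|_E\,\alpha^2$, by \eqref{b2}. For $b=1$, the sections of $M((n-1)E)|_E$ on the two charts are the elements of $(1-t)t\,\Lambda[t^{-1}]$ and the multiples of $t^{n-2}$. So the pairing on $E$ is, up to a unit,
$$\Res_{t=0}\frac{\bar\eta\,\sum_ie_{n,i}t^i}{t^{n-2}(1-t)}\,dt,\qquad n=j+5.$$
Lemma \ref{lem:equations} now gives \eqref{table}, and shows that the component vanishes for $j\ge3$. By Lemma \ref{lem:algebra}, the resulting map $H^0(L|_{3E})\to(\fj/\fn\fj)\otimes\Lambda$ is block triangular with invertible blocks. This completes the proof. \qed

\begin{rem}\label{rem:tangent}
A normal vector to $\Spec\Lambda$ on which all the $\gamma$ vanish is induced by a section of $\NN_S(F)$. By \eqref{model}, its polar part along $E\subset F_1$ is $(1-t)(\alpha+(\alpha+\beta)t)$. It has no pole along $E\subset F_2$ if the corresponding $\alpha$ vanishes.
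\end{rem}

\section{An application to multiplicities}

We give degree $7$ to the variables attached to $F_2$. Let $\mathbf f$ be the column of all the $f_i$ (for $F_1$) and all the $\alpha^2$ (for $F_2$). Let $\fq$ be the sum of the copies of $\fn^4$ (for $F_1$). Thus $J=(\mathbf f)+\fq$.

\begin{prop}\label{prop:12}
We have $m(W)\ge12^{n_1}2^{n_2}$, with equality if and only if $\delta=0$. In that case $P/I\cong\Lambda\otimes R_1^{\otimes n_1}\otimes R_2^{\otimes n_2}$ for every good $C$.
\end{prop}
\begin{proof}
The ring on the right is $P/J$, and $I\subset J$. By Proposition \ref{prop:core}, the $\Lambda$-module $J/(I+\fu J)$ has fibres of dimension $\delta$ at both the closed and the generic point. Apply Nakayama's lemma to $J/I$ over $P$ and over $K[[u]]$.
\end{proof}

\begin{prop}\label{prop:18}
Suppose that $W$ is not exceptional.
\begin{enumerate}
\item We have $m(W)\le18^{n_1}2^{n_2}$, with equality if $g=3d-18$.
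\item If $n_1=1$, $n_2=0$ and $g>3d-18$, then $m(W)=12+\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The map $H^0(L)\to H^0(L|_{2F_1+F_2})$ is onto. By \eqref{table}, $I$ contains the entries of a column congruent to $(1+\mathsf A)\mathbf f$ modulo $\fq$, where the matrix $\mathsf A$ has entries in $\fu$. Multiplying by $(1+\mathsf A)^{-1}$, we get a column $\mathbf f'\equiv\mathbf f$ modulo $\fq$ with entries in $I$. Its initial forms are the regular sequence $\mathbf f$. So $(\mathbf f')$ has colength $18^{n_1}2^{n_2}$ in $K[[u]]$. If $g=3d-18$, the sections used form a basis of $H^0(L)$, so $I=(\mathbf f')$.

(2) The class $L_2$ is effective, and $E$ is not a fixed component of it since $L_2\cdot E=2$. So some $\eta$ has order exactly two along $E$, and $\bar\eta(-1)\ne0$ for general $C$. Since $\fu J=\fu(\mathbf f')+\fu\fq$, we obtain an element of $I$ with initial form $\alpha^4$. By Lemma \ref{lem:algebra} and completeness, $I$ contains $\fd_{19}$, and hence $\fu J$. So $J/I$ has generic rank $\delta$.
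\end{proof}

\begin{prop}\label{prop:13}
If $a-b_1=9$ and $d\ge70$, then $m(W)=13^{n_1}2^{n_2}$.
\end{prop}
\begin{proof}
Let $C$ be general, and let $\pi$ be the pencil $|q|$ of Lemma \ref{lem:delta}. Let $Q=E+E'$ be the fibre containing a line $E\subset F_1$. Contracting $E$ gives, near this fibre, a $\PP^1$-bundle on which $L$ is $\OO(1)$. So the sections of $L$ near $Q$ map onto a hyperplane of $H^0(L|_{3E})$. Its elements of order two are those for which $\bar\eta$ vanishes at $E\cap E'$. This point is not $t=-1$, so the hyperplane is complementary to $\bar\eta=(1+t)^2$. By \eqref{table}, it corresponds to the span of
\begin{equation}\label{five}
f_0,\ f_1,\ f_2,\ \alpha^4,\ \alpha^3\beta,\quad\text{each plus a multiple of }\alpha^2\beta^2.
\end{equation}
As $\delta=n_1$, the image of $\bar o$ contains all these elements and the $\alpha^2$ attached to $F_2$. As in the previous proof, $I$ then contains elements whose initial forms are $\mathbf f$ and all the $\alpha^4$, $\alpha^3\beta$. Hence $m(W)\le13^{n_1}2^{n_2}$.

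For the opposite inequality we allow poles along the whole fibre. Let $V=\pi^{-1}(B)$ for a small affine neighbourhood $B$ of $\pi(Q)$. Define $\Def^V_\emptyset\subset\Def^V_E\subset\Def^V_Q$ as in \S\ref{ss:def}, with $(C\cap V,V)$ in place of $(C,S)$. These functors commute with fibre products, so they are pro-represented by pseudo-compact rings \cite{Groth}. Since $\TT_\emptyset$ has no higher cohomology on $V$, the first functor is unobstructed. The other two have obstruction spaces $H^1(M(*E)/M)$ and $H^1(M(*Q)/M)$. By \eqref{torsion} they have the same tangent space, in which that of the first has codimension three. So the three rings are
$$\tilde P/\tilde\fu,\qquad\tilde P/\tilde J_E,\qquad\tilde P/\tilde J_Q,$$
where $\tilde P$ is the power series ring on that infinite-dimensional tangent space.

Principle (P) and Nakayama's lemma hold for closed ideals of $\tilde P$. So the argument of \S\ref{ss:global} applies with $\tilde J_E,\tilde J_Q$ in place of $J_F,I$. The only change is that $H^2(M)$ is replaced by $H^1(M(*Q)/M)$, whose dual is the space of sections of $L$ on the formal neighbourhood of $Q$. The description of these sections given above holds on every deformation of $V$, because $E$ and $E'$ deform with $V$. We conclude that $\tilde\fu=\fn\tilde P$ and $\tilde J_E=\fj\tilde P$, and that the image of $\tilde J_Q$ modulo $\fn\fj$ is spanned by five elements \eqref{five}. As in Proposition \ref{prop:18}(2), $\tilde J_Q\supset\fn\fj$. So $\tilde J_Q$ is generated by $\fn\fj$ and \eqref{five}. For $E\subset F_2$, the same argument gives $\tilde J_E=(\alpha^2)$.

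Let $Z$ be the union of $F_2$ and the fibres $Q$. Restriction to each $V$ gives a homomorphism $\tilde P\to P/J_Z$, which we lift to $P$. The obstruction for $\Def_Z$ is the sum of the local obstructions, by \eqref{obs}. So (P) shows that $J_Z$ is generated by the images of the $\tilde J_Q$ (for $F_1$) and of the $\tilde J_E$ (for $F_2$). As before, the images $u$ of the polar variables generate $\fu$ minimally.

The coefficients in \eqref{five} now lie in $P$. Keep them, but write the generators of $J_Z$ in new variables $u'$. By Lemma \ref{lem:algebra}, the resulting quotient $\mathcal R$ of $K[[u]][u']$ is free of rank $13^{n_1}2^{n_2}$ over $K[[u]]$. In particular it is Cohen--Macaulay. Its parameter ideals $(u)$ and $(u-u')$ agree modulo nilpotents. So they have the same multiplicity, and hence the same colength. Thus $K[[u]]/J_Z=\mathcal R/(u-u')$ has length $13^{n_1}2^{n_2}$. Since $I\subset J_Z$, we are done.
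\end{proof}

\section{The exceptional families}

In this section we prove the next proposition and then the Main Theorem.

\begin{prop}\label{prop:21}
If $W$ is exceptional, then $m(W)\le21^{n_1}2^{n_2}$. Equality holds if $L=2q$ for a conic class $q$.
\end{prop}

\subsection{}
We begin with a computation. For $\bar\eta=(1+(1+\rho)t)^j$ and $j=1,2$, formula \eqref{table} gives
$$f_2+\rho f_1\qquad\text{and}\qquad\phi_\rho:=\alpha^2(\rho^2\alpha^2-4\rho\alpha\beta+6\beta^2).$$

\begin{lem}\label{lem:curve}
For $\rho\in k^*$, the germ $\Gamma_\rho=\{f_0=f_2+\rho f_1=0\}$ at the origin is reduced with two branches, on which $f_1$ has orders $15$ and $3$. On these branches $\phi_\rho+c\alpha f_1$ has orders $16$ and $4$ if $c\neq3$, and orders $16$ and $5$ if $c=3$.
\end{lem}
\begin{proof}
The equations have the birational solution
$$\alpha=\frac{\xi^4(\xi-\rho)}{6\xi-\rho},\quad\beta=\xi\alpha,\quad\gamma=\frac{\alpha^2}\xi,\qquad\text{with}\quad f_1=\frac{-5\xi^3\alpha^3}{6\xi-\rho}.$$
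It passes through the origin at $\xi=0$ and $\xi=\rho$, where $f_1$ has orders $15$ and $3$. Since $(f)$ has colength $18$, these branches exhaust the complete intersection $\Gamma_\rho$, each with multiplicity one. Finally,
$$\phi_\rho+c\alpha f_1=\frac{\alpha^4}{6\xi-\rho}\bigl((36-5c)\xi^3-30\rho\xi^2+10\rho^2\xi-\rho^3\bigr).$$
The bracket vanishes at $\xi=\rho$ only for $c=3$. It then equals $(\xi-\rho)(21\xi^2-9\rho\xi+\rho^2)$.
\end{proof}

\subsection{}
In this subsection $W$ is of type (a), and $C$ is a general member over an algebraically closed extension of $k$. Let $\pi$ be the pencil $|q|$, and put $\Sigma_b=\pi(F_b)$ and $\Sigma=\Sigma_1+\Sigma_2$. Write $E+E'$ for the fibre containing $E\subset F$.

\begin{lem}\label{lem:conic}
Let $\mathcal C$ be a deformation of $C$ modulo $\varepsilon^4$. Suppose that, modulo $\varepsilon^2$, each $E'$ deforms to a line meeting all the branches of $\mathcal C$ at $C\cap E'$. Then the obstruction to lifting $\mathcal C$ modulo $\varepsilon^5$ annihilates the sections of $L=\pi^*\OO(\lambda)$ that vanish on $2\Sigma_1+\Sigma_2$.
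\end{lem}
\begin{proof}
Since $M\cdot q=-2$ and $h^2(M)=\lambda+1$, the quotient $\mathcal E$ of $R^1\pi_*M$ by its torsion is $\OO(-\lambda-2)$. Suppose that, modulo $\varepsilon^m$, the curve $\mathcal C$ lies on a deformation $\mathcal U$ of $S\setminus\pi^{-1}(\Sigma)$. Over an affine open set $B\subset\PP^1$, choose any lifting of the curve modulo $\varepsilon^{m+1}$. The obstruction to lifting $\mathcal U$ through it is a section $\psi_B$ of $\mathcal E$ on $B\setminus\Sigma$.

\begin{claim}
The pole of $\psi_B$ has order at most $m-2$ at $\Sigma_1$, and at most $m/2-1$ at $\Sigma_2$.
\end{claim}

Assume the claim. For $m\le3$ we use the lifting $\mathcal C$ itself, and obtain a global section of $\mathcal E(\Sigma_1)$. This sheaf has negative degree, so the section is zero. By induction $\mathcal U$ exists modulo $\varepsilon^4$. For $m=4$, the differences $\psi_B-\psi_{B'}$ represent the obstruction in $H^1(\NN_C)\cong H^1(\mathcal E)$. By the claim it dies in $H^1(\mathcal E(2\Sigma_1+\Sigma_2))$. The lemma follows by duality.

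We prove the claim at a fibre $E+E'$ with $C\cdot E=b$. Extend the eight branches of the lifted curve along this fibre to all orders in $\varepsilon$. The space of conics in $\PP^3$ is smooth of dimension $8$. Near $[E+E']$, meeting a branch is one equation, whose differential is evaluation in $\NN_S$ at the point of intersection. For every fibre $Q$, the map $H^0(\NN_Q)\to H^0(\NN_S|_Q)$ is onto. So along the pencil the Jacobian matrix of the eight equations has cokernel $R^1\pi_*M$.

The generic fibre $Q$ deforms inside $\mathcal U$ and solves the equations modulo $\varepsilon^m$. The obstruction to lifting this solution is $\pm\psi_B$. To see this, lift $\mathcal U$ near $Q$ without regard to the curve, and lift $Q$ inside it. The failure of the curve to lie on the lifted surface represents both obstructions.

Let $\ell$ be a local equation of the divisor of singular conics. It restricts to a parameter on the pencil. We have $H^0(\NN_{E'})\cong H^0(\NN_S|_{E'})=H^0(\OO_{E'}(3))$, and likewise for $E$. So the equations of four branches on $E'$ and of the $b$ branches on $E$ are independent on $\{\ell=0\}$. Use them to eliminate $4+b$ coordinates. There remain $\ell$ and $3-b$ further coordinates, which we choose to vanish on the pencil. On $\{\ell=0\}$, the four branches determine the component near $E'$. By the hypothesis on $E'$, the remaining $4-b$ equations therefore take the form
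$$w_i(\varepsilon)+\ell G_i=0,\qquad w_i\in(\varepsilon^2).$$

Let $b=2$, with remaining coordinate $r$. Then $G_i\in(r,\varepsilon)$. By \eqref{torsion} the cokernel has torsion of length one, so some $\partial G_i/\partial r$ is a unit. Solve that equation for $r$ as a power series in $\ell$, $\varepsilon$ and $\varepsilon^2/\ell$. The left side of the other equation becomes $\ell$ times such a series.

Let $b=1$. For $\ell=\varepsilon=0$, the remaining conics are $E'+E''$, where the line $E''$ joins a point of $E'$ to a point of $C$. They are parametrized by the node and the plane of the conic. Those whose plane is tangent to $S$ at the node form a smooth curve. Choose the coordinates $r,s$ so that this curve is $\ell=r=0$. A first order smoothing of the node moves $E'$ by a normal field with a simple pole in the direction of $E''$. Along our curve this direction is tangent to $S$, so the image of the field in $\NN_S|_{E'}$ is regular. If it vanishes at four points, it vanishes identically. Hence the $G_i$ vanish on this curve as well as on the pencil, and $G_i\in(r,\ell s,\varepsilon)$.

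By \eqref{torsion} the torsion has length three. So the coefficients of $r$ and $\ell s$ in the $G_i$ have an invertible $2\times2$ minor. Divide the two corresponding equations by $\ell^2$, and solve for $r/\ell$ and $s$ as power series in $\ell$ and $\varepsilon/\ell$. The left side of the third equation becomes $\ell^2$ times such a series.

In both cases the solution is unique for given $\ell$, so it agrees modulo $\varepsilon^m$ with the conic in $\mathcal U$. Thus $\psi_B$ is represented by the coefficient of $\varepsilon^m$ in the last equation. This coefficient satisfies the stated bounds.
\end{proof}

\subsection{}
We now prove Proposition \ref{prop:21}. Write $F_1=E_1+\dots+E_n$, and attach the index $i$ to the variables and forms of $E_i$. Let $E_i'$ be the other component of its fibre in type (a), and the line $E'$ in type (b).

Take $S$ with no three concurrent lines, so that $E_i\cap E_i'$ is not parabolic. Take a good $C$ meeting each $E_i$ at the conjugate of $E_i\cap E_i'$. Over $\Lambda$, the point $E_i\cap E'_i$ is the root of $1+(1+\rho_i)t$ for some $\rho_i$ in the maximal ideal. The points $C\cap E_i$ move independently, so the $\rho_i$ belong to a regular system of parameters of $\Lambda$. Map $\Lambda$ to $k[[s]]$ by sending $\rho_i$ to $r_is$, for general $r_i\in k^*$, and the other parameters to $0$. Give $s$ degree one.

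Take any elements of $I$, pass to their initial forms in $k[s,u]$, and set $s=1$. Then $m(W)$ is at most the colength of the resulting ideal at the origin. Indeed, colength is upper semicontinuous. We first specialize from $K$ to $k((s))$. Then we substitute $u\mapsto s^{\deg u}u$, divide by powers of $s$, and specialize to $s=0$.

\emph{Type {\rm(a)}.} Since $\lambda+1\ge3n_1+n_2$, we can prescribe a section of $\OO(\lambda)$ on $3\Sigma_1+\Sigma_2$. By Proposition \ref{prop:core}, $I$ contains elements congruent modulo $\fq+\fu J$ to
\begin{equation}\label{low}
f_{0,i}+\Lambda f_{1,i}+\Lambda f_{2,i},\qquad f_{2,i}+\rho_if_{1,i},\qquad\alpha^2\quad(\text{for }F_2).
\end{equation}
These elements, the $f_{1,j}$ and $\fq$ generate $J$. Now take a section of order two at $\pi(E_i)$ that vanishes on the rest of $3\Sigma_1+\Sigma_2$. After scaling, its image under $o$ is represented by an element of $I$ of the form
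$$\Phi_i\equiv\phi_{\rho_i}+\sum_jh_{ij}f_{1,j}\mod\fu\fq,\qquad h_{ij}\in\fu.$$

Consider the arcs $\alpha_j=c_j\varepsilon$, $\beta_j=\rho_jc_j\varepsilon$, $\gamma_j=c_j'\varepsilon^2$ over $\overline K$, where $c_j\neq0$ and the variables of $F_2$ are zero. Choose $c_j'$ so that the elements of the first kind in \eqref{low} vanish modulo $\varepsilon^4$. The other elements of \eqref{low} and the ideal $\fq+\fu J$ vanish modulo $\varepsilon^4$ automatically. Hence so does $I$. By Remark \ref{rem:tangent}, the first order part of the arc comes from a section of $\NN_S(F)$ which is regular on each $E'$. As $H^0(\NN_{E'})\cong H^0(\NN_S|_{E'})$, Lemma \ref{lem:conic} applies. So $\Phi_i$ vanishes modulo $\varepsilon^5$ on the arc. Let $A_{ijl},B_{ijl}\in\Lambda$ be the coefficients of $\alpha_l,\beta_l$ in $h_{ij}$. Then
\begin{equation}\label{fourth}
3\rho_i^2c_i^4=\sum_{j,l}(A_{ijl}+\rho_lB_{ijl})\,\rho_j^2\,c_lc_j^3
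\end{equation}
identically in the $c_j$. So, modulo the maximal ideal, $A_{iii}\equiv3$ and the other $A_{ijl}$ vanish.

Our elements therefore have the initial forms, at $s=1$,
$$f_{0,i},\qquad f_{2,i}+r_if_{1,i},\qquad\phi_{r_i}+3\alpha_if_{1,i},\qquad\alpha^2\quad(\text{for }F_2).$$
By Lemma \ref{lem:curve} their colength is $21^{n_1}2^{n_2}$.

If $L=2q$, then $n_1=1$, $n_2=0$, and our three elements generate $I$. They have weights at least $5$, $6$ and $8$. Their parts of these weights have the common zero $(1,\rho_1,0)$, by \eqref{fourth}. The weighted B\'ezout inequality is then strict, so $m(W)>5\cdot6\cdot8/(2\cdot2\cdot3)=20$. Hence $m(W)=21$.

\emph{Type {\rm(b)}.} Let $\sigma_0$ be the section with divisor $D=E'+F_1$. The map $H^0(D)\to H^0(\OO_{E'}(n-1))$ is onto. Over $\Lambda$, choose $\sigma_i$ whose restriction to $E'$ has simple zeros at the points $E'\cap E_j$, $j\ne i$. Apply Proposition \ref{prop:core} to the sections $\sigma_i^2$, $\sigma_0\sigma_i$, $\sigma_1\sigma_i$ $(i\ge2)$ and $\sigma_0^2$ of $L$. Reduce the error term of the last element by the others, as above. We obtain the initial forms
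$$f_{0,i},\quad f_{2,i}+r_if_{1,i},\quad f_{1,i}-c_if_{1,1}\ \ (i\ge2),\quad
\Phi=\sum_ic_i'(\phi_{r_i}+c_i''\alpha_if_{1,i}).$$
The constants do not depend on the $r_i$, and $c_i,c_i'\neq0$.

The first $3n-1$ forms define a fibre product of the $\Gamma_{r_i}$ over the line with coordinate $\tau=f_{1,1}$. It has $18^n$ Puiseux sheets, and the colength is the sum of the $\tau$-orders of $\Phi$ on them. By Lemma \ref{lem:curve} and homogeneity, the $i$-th summand of $\Phi$ begins with a non-zero constant times $r_i^{18-14e}\tau^e$. Here $e=16/15$ on fifteen sheets of $\Gamma_{r_i}$, and $e\in\{4/3,5/3\}$ on the other three. The exponent of $r_i$ is never zero, so these terms do not cancel for general $r_i$. Hence
$$m(W)\le\tfrac{16}{15}(18^n-3^n)+\tfrac53\,3^n=\tfrac{16}{15}\,18^n+\tfrac35\,3^n\le21^n.$$
This proves Proposition \ref{prop:21}. \qed

\begin{proof}[Proof of Main Theorem]
Part (1) is Proposition \ref{prop:12} together with Lemma \ref{lem:delta}. Part (2) is Proposition \ref{prop:13}, and part (3) is Proposition \ref{prop:18}(1). Part (4) follows from Propositions \ref{prop:12}, \ref{prop:18} and \ref{prop:21}, since $L=2(\mathbf l-\mathbf e_1)$ for the class $(14;6,4,4,4,4,1)$.
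\end{proof}

\begin{exmp}
The following families have $n_1=1$ and $n_2=0$, so $h^1(\mathcal I_C(3))=3$ for all of them.
$$
\begin{array}{c|c|c|c}
(a;b_1,\dots,b_6)&(d,g)&L&m(W)\\\hline
(14;4,4,4,4,4,1)&(21,48)&2\mathbf l&12\\
(14;5,4,4,4,4,1)&(20,44)&2\mathbf l-\mathbf e_1&13\\
(14;5,5,4,4,4,1)&(19,40)&2\mathbf l-\mathbf e_1-\mathbf e_2&14\\
(13;4,4,4,4,4,1)&(18,36)&\mathbf l&18\\
(14;6,4,4,4,4,1)&(19,39)&2\mathbf l-2\mathbf e_1&21
\end{array}
$$
For $a\ge20$, the family $W_{(a;1,1,1,1,1,1)}$ has $L_3$ nef, so its multiplicity is $12^6$.
\end{exmp}

Part (4) of the Main Theorem gives $1<m(W)<\infty$. This is the content of the following conjecture.

\begin{conj}[Kleppe \cite{Kleppe87}, Ellia \cite{Ellia}]
Under \eqref{hyp}, $W$ is the support of a generically non-reduced component of $H^S_{d,g}$.
\end{conj}

\begin{rem}\label{rem:history}
For $d>9$ the conditions \eqref{hyp} are necessary. Every component has dimension at least $4d$, which forces $g\ge3d-18$. If $H^1(\mathcal I_C(3))=0$, the Hilbert scheme is smooth at $[C]$ \cite{Kleppe87}. If $C$ is not linearly normal, $W$ is not a component (\cite{Ellia,DP}; see \cite[\S4]{Nasu06}).

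Kleppe and Ellia proved the conjecture for $g$ above certain quadratic functions of $d$. Further cases are in \cite{KO,Kleppe17}. These proofs exclude generizations of $C$ and do not compute the nilpotent structure. Nasu's theorems \cite{Nasu06,Nasu19} cover the cases $(n_1,n_2)=(0,1)$ and $n_1=0$. In the first of these, the value $m(W)=2$ is implicit in his computation, and for Mumford's curves it is implicit in that of Curtin \cite{Curtin}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Curtin} D. J. Curtin, \emph{Obstructions to deforming a space curve}, Trans. Amer. Math. Soc. \textbf{267} (1981), 83--94.

\bibitem{DP} A. Dolcetti and G. Pareschi, \emph{On linearly normal space curves}, Math. Z. \textbf{198} (1988), 73--82.

\bibitem{Ellia} Ph. Ellia, \emph{D'autres composantes non r\'eduites de $\operatorname{Hilb}\PP^3$}, Math. Ann. \textbf{277} (1987), 433--446.

\bibitem{Groth} A. Grothendieck, \emph{Technique de descente et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique II}, S\'eminaire Bourbaki, exp. 195 (1960).

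\bibitem{Kleppe87} J. O. Kleppe, \emph{Non-reduced components of the Hilbert scheme of smooth space curves}, Space curves (Rocca di Papa, 1985), Lecture Notes in Math. 1266, Springer, 1987, 181--207.

\bibitem{Kleppe17} J. O. Kleppe, \emph{The Hilbert scheme of space curves sitting on a smooth surface containing a line}, arXiv:1801.01101.

\bibitem{KO} J. O. Kleppe and J. C. Ottem, \emph{Components of the Hilbert scheme of space curves on low-degree smooth surfaces}, Internat. J. Math. \textbf{26} (2015); arXiv:1204.4819.

\bibitem{MN} S. Mukai and H. Nasu, \emph{Obstructions to deforming curves on a 3-fold, I}, J. Algebraic Geom. \textbf{18} (2009), 691--709.

\bibitem{Mumford} D. Mumford, \emph{Further pathologies in algebraic geometry}, Amer. J. Math. \textbf{84} (1962), 642--648.

\bibitem{Nasu06} H. Nasu, \emph{Obstructions to deforming space curves and non-reduced components of the Hilbert scheme}, Publ. Res. Inst. Math. Sci. \textbf{42} (2006), 117--141.

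\bibitem{Nasu17} H. Nasu, \emph{Obstructions to deforming curves on a 3-fold, III}, arXiv:1601.07301.

\bibitem{Nasu19} H. Nasu, \emph{Obstructions to deforming space curves lying on a smooth cubic surface}, arXiv:1909.08452.

\bibitem{Nasu26} H. Nasu, \emph{Obstructions to deforming space curves lying on a complete intersection of quadrics}, arXiv:2610.30962.

\end{thebibliography}

\end{document}
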